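\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Big tiles by ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Akhmedov's theorem that every finite subset of a word hyperbolic group lies in a tile. The tiling is read off from a two-colouring of a forest, and no metric estimates are needed.
\end{abstract}

\maketitle

A non-empty finite subset $F$ of a group $\Gamma$ is called a {\em tile} if some family of left translates $gF$ partitions $\Gamma$. We are concerned with the following property, which goes back to Chou \cite{Ch} and Ornstein--Weiss \cite{O-W} and is also known as {\em monotileability}.

\medskip

$(P)$: Each finite subset $K$ of $\Gamma$ is contained in some tile of $\Gamma$.

\medskip

In \cite{A} a tile must also have at least two elements. For a non-trivial group this has no effect on $(P)$, because $K$ can be enlarged first.

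\medskip

{\bf Example 1.} If $H\leq\Gamma$ has finite index and $F$ contains exactly one point of each right coset of $H$, then $\Gamma=\bigsqcup_{h\in H}hF$. So $F$ is a tile.

\medskip

{\bf Example 2.} Let $\pi:\Gamma\to G$ be a surjective homomorphism with finite kernel, and let $F$ be a tile of $G$. Then $\pi^{-1}(F)$ is a tile of $\Gamma$, since $\pi^{-1}(\pi(g)F)=g\pi^{-1}(F)$ for all $g\in\Gamma$.

\medskip

{\bf Example 3.} In the free group on $a$ and $b$, the set $K=\{1,a,a^3\}$ is not a tile: every left translate of $K$ containing $a^2$ meets $K$. However, $K\cup\{b\}$ is a tile. This follows from Lemma 2 below, with $U$ and $V$ the sets of reduced words ending in $b^{-1}$ and in $b$ respectively.

\medskip

As far as we know, it is still undecided whether all groups satisfy $(P)$. The positive results include the following.

\medskip

(i) Elementary amenable groups and residually finite groups satisfy $(P)$, and the property passes to extensions, directed unions and free products (Chou \cite{Ch}).

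\medskip

(ii) Word hyperbolic groups satisfy $(P)$. If the group is non-elementary and has no non-trivial finite normal subgroup, then adding one element to $K$ is enough (Akhmedov \cite{A}).

\medskip

(iii) Acylindrically hyperbolic groups satisfy $(P)$ (MacManus and Mineh \cite{M-M}).

\medskip

The two proofs of (ii) known to us, in \cite{A} and \cite{M-M}, follow the same plan. They first find an element $\xi$ for which $\xi^{\pm1}b\xi^{\pm1}$ is long whenever $b\neq1$ is short. Thin triangle estimates then show that a certain set, defined by word length, is separated. This set is covered by one family of tiles, after checking that an auxiliary element has infinite order. A second family is added greedily in order of word length, and the possible overlaps are excluded case by case.

Our aim is a simpler proof of both statements in (ii). We keep Akhmedov's idea of adding a single element $\xi$, and the two kinds of translates that we use are modelled on his two families. What is new is the tiling criterion of Lemma 2. It involves no metric, it places all the tiles at once, and its hypotheses are met by taking two small open sets in the boundary. The four steps just listed are then unnecessary. The proof of the criterion combines two classical devices: Klein's ping-pong, and the parity argument from K\"onig's proof of the Cantor--Schr\"oder--Bernstein theorem.

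\medskip

The main step is the following statement. The theorem itself is Proposition 3.

\medskip

{\bf Proposition 1.} Let $\Gamma$ be a non-elementary word hyperbolic group and let $N$ be the kernel of its action on the boundary $\partial\Gamma$. Then $N$ is finite, and for every non-empty finite $K\subset G=\Gamma/N$ there is $\xi\in G\setminus K$ such that $K\cup\{\xi\}$ is a tile of $G$. In particular, if $\Gamma$ has no non-trivial finite normal subgroup, this holds with $G=\Gamma$.

\medskip

Tiles are made of right multiples of their centers, so we let $\Gamma$ act on $X=\partial\Gamma$ on the right: $xg$ denotes the image of $x$ under $g^{-1}$ in the usual action. Recall that a word hyperbolic group is {\em elementary} if it is finite or has an infinite cyclic subgroup of finite index. Hyperbolicity enters only through two textbook facts. For a) see \cite[Theorem 2.28 and \S4]{K-B}. For b), the convergence property, see \cite{T}, \cite{B} or \cite[\S5]{K-B}.

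\medskip

{\bf Proposition 2.} For a non-elementary word hyperbolic group $\Gamma$ with boundary $X$, the following hold.

a) $X$ is an infinite compact metrizable space without isolated points, and $\Gamma$ acts on it by homeomorphisms with all orbits dense.

b) Every sequence of distinct elements of $\Gamma$ has a subsequence $(g_n)$ for which there are $a,b\in X$ such that $xg_n\to b$ uniformly on compact subsets of $X\setminus\{a\}$. \ $\square$

\medskip

The next lemma is known; see \cite{L-S} for part b), and \cite{A-D} or \cite[\S3]{M-M} for parts a) and c). We prove it in full, so that nothing beyond Proposition 2 is assumed.

\medskip

{\bf Lemma 1.} Let $\Gamma$, $X$, $N$ be as above, and let $A,B\subseteq X$ be non-empty open sets.

a) Only finitely many elements of $\Gamma$ fix $A$ pointwise. In particular, $N$ is finite.

b) There is $\xi\in\Gamma$ with $(X\setminus A)\xi\subseteq B$.

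c) An element of $\Gamma$ which fixes $A$ pointwise belongs to $N$.

\medskip

{\bf Proof.} a) Otherwise we can take $g_n,a,b$ as in Proposition 2\,b) with every $g_n$ fixing $A$ pointwise. Since $A$ is infinite, it contains a point $x\notin\{a,b\}$. Then $xg_n=x$ does not tend to $b$, a contradiction.

\smallskip

b) Since $\Gamma$ is infinite, Proposition 2\,b) provides some $g_n,a,b$. Orbits are dense, so there are $g,h\in\Gamma$ with $ag\in A$ and $bh\in B$. The compact set $(X\setminus A)g^{-1}$ misses $a$, and $Bh^{-1}$ is a neighbourhood of $b$. Hence $\xi=g^{-1}g_nh$ works for large $n$.

\smallskip

c) Suppose that $g\notin N$ fixes $A$ pointwise. Choose pairwise disjoint non-empty open sets $B_0,B_1,B_2,\dots$ in $X$, and use b) to find $\xi_n$ with $(X\setminus A)\xi_n\subseteq B_n$. The conjugate $\xi_n^{-1}g\xi_n$ moves some point of $B_n$ and no point outside $B_n$. For $n\geq1$ these conjugates are therefore distinct and fix $B_0$ pointwise, contrary to a). \ $\square$

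\medskip

We come to the tiling criterion, which is valid in any group.

\medskip

{\bf Lemma 2.} Let $K$ be a finite subset of a group $G$ with $1\in K$, and let $\xi\in G\setminus K$. Suppose that $U,V\subseteq G$ satisfy the following conditions.

(1) The $2|K|$ sets $Uk$, $Vk$ $(k\in K)$ are pairwise disjoint, and some $z\in G$ lies in none of them.

(2) $(G\setminus U)\xi\subseteq V$.

\noindent Then $F=K\cup\{\xi\}$ is a tile of $G$.

\medskip

{\bf Proof.} Put $W=G\setminus V$. Condition (2) gives $W\xi^{-1}\subseteq U$. Since $V$ is disjoint from $U$, it also gives $V\xi\subseteq V$. To each $x\in G$ we attach a translate of $F$ containing $x$:
$$T_x=\begin{cases} xF & \text{if } x\in V,\\ x\xi^{-1}F & \text{if } x\in W.\end{cases}$$
Call the points of $T_x\setminus\{x\}$ the {\em children} of $x$, and call $x$ their {\em parent}. Call a pair $(D,s)$ a {\em move} if either $D=V$ and $s\in F\setminus\{1\}$, or $D=W$ and $s\in\xi^{-1}K$. Thus the children of $x$ are the points $xs$, where $(D,s)$ is a move with $x\in D$. The sets $Ds$ belonging to the various moves are
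$$V\xi\subseteq V,\qquad Vk\ \ (k\in K\setminus\{1\}),\qquad W\xi^{-1}k\subseteq Uk\ \ (k\in K).\eqno(\ast)$$

\smallskip

{\em Every point has at most one parent.} By (1), the sets $(\ast)$ are pairwise disjoint. So a child $y$ determines the move $(D,s)$, and with it the parent $ys^{-1}$.

\smallskip

{\em No point is its own ancestor.} Each of the sets $(\ast)$ is a proper subset of $V$ or of $W$. Indeed, $z\notin U\cup V$, so $z\xi\in V\setminus V\xi$ by (2); and by (1) the remaining sets lie in $W$ and miss $z\in W$. Now suppose that $x_0,x_1,\dots,x_n=x_0$ is a cycle with $n\geq 1$, in which $x_{i+1}=x_is_i$ is a child of $x_i$. Let $D_i\in\{V,W\}$ be the set containing $x_i$. The set $D_is_i$ is one of $(\ast)$ and contains $x_{i+1}$, so $D_is_i\subsetneq D_{i+1}$. It follows that $D_0s_0\cdots s_{n-1}\subsetneq D_0$, which is absurd because $s_0\cdots s_{n-1}=1$.

\smallskip

Draw an arrow from every parent to each of its children. At most one arrow enters each vertex, so any cycle in the underlying graph would be a directed cycle. Hence the graph is a forest. Each of its trees has at most one parentless vertex, since a path of $m$ edges between two such vertices would have only $m-1$ vertices to receive its $m$ arrows. We can therefore colour $G$ black and white so that adjacent vertices have different colours and all parentless vertices are black.

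A point $y$ lies in $T_x$ precisely when $x$ is $y$ or the parent of $y$, and exactly one such $x$ is black. So the translates $T_x$ with $x$ black partition $G$. \ $\square$

\bigskip

{\bf Proof of Proposition 1.} The group $N$ is finite by Lemma 1\,a), and $G=\Gamma/N$ acts on $X$. A left translate of a tile is a tile, so we may assume that $1\in K$.

By Lemma 1\,c), the fixed set of each non-trivial element of $G$ is closed with empty interior, so finitely many such sets cannot cover $X$. Choose $p\in X$ fixed by no non-trivial element of $KK^{-1}$. The points $pk$ $(k\in K)$ are distinct, so $p$ has an open neighbourhood $O$ whose translates $Ok$ $(k\in K)$ are pairwise disjoint. Take disjoint non-empty open sets $A,B\subseteq O\setminus\{p\}$. By Lemma 1\,b) there is $\xi\in G$ with $(X\setminus A)\xi\subseteq B$. Put
$$U=\{g\in G: pg\in A\},\qquad V=\{g\in G: pg\in B\}.$$

The sets $Ak$, $Bk$ $(k\in K)$ are pairwise disjoint and miss $p$. Their preimages under $g\mapsto pg$ are the sets $Uk$, $Vk$, so condition (1) of Lemma 2 holds with $z=1$. Condition (2) holds by the choice of $\xi$. Finally, $p\xi\in O\setminus\{p\}$, and this set contains none of the points $pk$, so $\xi\notin K$. By Lemma 2, $K\cup\{\xi\}$ is a tile of $G$. \ $\square$

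\bigskip

{\bf Proposition 3.} Every word hyperbolic group $\Gamma$ has property $(P)$.

\medskip

{\bf Proof.} Let $K\subseteq\Gamma$ be finite and non-empty. If $\Gamma$ is non-elementary, the image of $K$ in $\Gamma/N$ lies in a tile by Proposition 1. By Example 2, the preimage of this tile is a tile of $\Gamma$, and it contains $K$.

If $\Gamma$ is finite, then $\Gamma$ itself is a tile. In the remaining case $\Gamma$ has an infinite cyclic subgroup $\langle t\rangle$ of finite index. For large $n$, the subgroup $H=\langle t^n\rangle$ contains no non-trivial element of $KK^{-1}$. The points of $K$ then lie in distinct right cosets of $H$, so $K$ extends to a tile by Example 1. \ $\square$

\bigskip

We close by noting that the construction of the tile in Proposition 1 does not use compactness. It applies to any group acting by homeomorphisms on a non-empty Hausdorff space without isolated points, provided that parts b) and c) of Lemma 1 hold, with $N$ the kernel of the action. If $N$ is finite, property $(P)$ follows as above. An acylindrically hyperbolic group has such an action, on the boundary of a hyperbolic Cayley graph on which it acts acylindrically and non-elementarily. There the finiteness of $N$ and part c) are proved in \cite[\S3]{M-M}, while part b) follows from the north--south dynamics of loxodromic elements and the density of their pairs of fixed points. So Lemma 2 can also replace the construction of swingers and tilings in \cite{M-M}.

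\begin{thebibliography}{M-M}

\bibitem[A-D]{A-D} C. R. Abbott and F. Dahmani, {\em Property $P_{naive}$ for acylindrically hyperbolic groups}, Math. Z. 291 (2019), 555--568.

\bibitem[A]{A} A. Akhmedov, {\em Big tiles in hyperbolic groups}, arXiv:2309.02607.

\bibitem[B]{B} B. H. Bowditch, {\em Convergence groups and configuration spaces}, in: Geometric Group Theory Down Under (Canberra, 1996), de Gruyter, 1999, 23--54.

\bibitem[Ch]{Ch} C. Chou, {\em Elementary amenable groups}, Illinois J. Math. 24 (1980), 396--407.

\bibitem[K-B]{K-B} I. Kapovich and N. Benakli, {\em Boundaries of hyperbolic groups}, Contemp. Math. 296 (2002), 39--93; arXiv:math/0202286.

\bibitem[L-S]{L-S} M. Laca and J. Spielberg, {\em Purely infinite $C^*$-algebras from boundary actions of discrete groups}, J. Reine Angew. Math. 480 (1996), 125--139.

\bibitem[M-M]{M-M} J. MacManus and L. Mineh, {\em Tiling in some nonpositively curved groups}, arXiv:2401.09545, version of February 2026.

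\bibitem[O-W]{O-W} D. Ornstein and B. Weiss, {\em Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987), 1--141.

\bibitem[T]{T} P. Tukia, {\em Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. 23 (1994), 157--187.

\end{thebibliography}

\end{document}
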